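# A short proof that the extended characteristic function classifies ergodic tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Gohm proved that their extended characteristic function $\theta$ is a complete unitary invariant for ergodic coisometric tuples whose adjoints have a common eigenvector. We give a self-contained proof of about one page, including the existence of $\theta$. It rests on a single intertwining operator $X$. Ergodicity forces $XX^*=1$, and a one-step recursion determines $X^*X$ from $\theta\theta^*$. The same argument classifies minimal contractive liftings. It also shows that in dimension $n$ the coefficients of $\theta$ of degree less than $n$ suffice, and this bound is sharp.

## 1. The theorem

Inner products are linear in the second variable. Fix $2\le d\le\infty$. When $d=\infty$, sums of operators converge strongly and $\mathbb C^d$ means $\ell^2$. For a word $\alpha=i_1\cdots i_m$ write $|\alpha|=m$ and $A_\alpha=A_{i_1}\cdots A_{i_m}$, with $A_\emptyset=1$. A set of vectors is *total* if its span is dense.

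Fix scalars $\omega=(\omega_i)_{i=1}^d$ with $\sum|\omega_i|^2=1$. An **$\omega$-tuple** is a tuple $A=(A_i)_{i=1}^d$ on a Hilbert space $H$, with a unit vector $\Omega$, such that

$$\sum_iA_iA_i^*=1,\qquad A_i^*\Omega=\bar\omega_i\Omega,$$

and which is *ergodic*: the map $Z_A(Y)=\sum_iA_iYA_i^*$ on $B(H)$ fixes only scalars.

We recall the notation needed to define $\theta$. Let $A:H^d\to H$ be any row contraction. Put $D=(1-A^*A)^{1/2}$ and $\mathcal D_A=\overline{\operatorname{ran}}\,D$. Let $D_i:H\to\mathcal D_A$ be the restriction of $D$ to the $i$-th summand, so that

$$A_i^*A_j+D_i^*D_j=\delta_{ij}1. \tag{1}$$

Let $\Gamma$ be the Hilbert space with orthonormal basis $(e_\alpha)$ indexed by words. Following Popescu [11], define operators on $\hat H=H\oplus(\Gamma\otimes\mathcal D_A)$ by

$$V_ih=A_ih+e_\emptyset\otimes D_ih,\qquad V_i(e_\alpha\otimes x)=e_{i\alpha}\otimes x. \tag{2}$$

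Three facts can be read off from this formula.

* **(V1)** $V_i^*V_j=\delta_{ij}1$, by (1).
* **(V2)** The vectors $V_\alpha h$, $h\in H$, are total, because $e_\alpha\otimes D_ih=V_\alpha(V_ih-A_ih)$.
* **(V3)** If $AA^*=1$, then $\sum V_iV_i^*=1$. Indeed, $D$ is then the projection onto $\ker A$. So $x\mapsto(Ax,Dx)$ maps $H^d$ onto $H\oplus\mathcal D_A$, and the row isometry $V$ is onto.

For the tuple $\omega$ on $\mathbb C$, write $S_i$ for the operators (2) and $\xi$ for the vector $1\in\mathbb C$. The $S_i$ act on $K=\mathbb C\xi\oplus(\Gamma\otimes\mathcal D_\omega)$.

**Theorem 1** (Dey–Gohm). *Let $A$ and $B$ be $\omega$-tuples.*

**(a)** *There is a unique unitary $W:\hat H\to K$ with $W\Omega=\xi$ and $WV_i=S_iW$ for all $i$. It defines the extended characteristic function*

$$\theta_A:\mathcal D_A\to\Gamma\otimes\mathcal D_\omega\subset K,\qquad \theta_Ax=W(e_\emptyset\otimes x).$$

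**(b)** *The following are equivalent.*

* *(i) There is a unitary $U:H_A\to H_B$ with $UA_i=B_iU$ for all $i$.*
* *(ii) There is a unitary $v:\mathcal D_A\to\mathcal D_B$ with $\theta_A=\theta_Bv$.*
* *(iii) $\theta_A\theta_A^*=\theta_B\theta_B^*$.*

Part (a) is the construction behind [5, Definition 3.3]. It shows that $\theta_A$ is the symbol of an inner multi-analytic operator, namely $W|_{\Gamma\otimes\mathcal D_A}$. The equivalence (i)⇔(ii) is the main theorem, [5, Theorem 6.1]. Condition (iii) is the form of (ii) that our proof uses.

## 2. Earlier proofs, and what is new

I know of four earlier routes to the classification.

1. **Dey and Gohm [5]** obtain $W$ from the irreducibility of a representation of the Cuntz algebra, deduced from [3, Theorem 5.1] and [4, Theorems 3.3 and 4.1]. A short model-space argument then finishes the proof. Their formula for $\theta$ uses an infinite tensor product [8] and a convergence theorem for $Z_A^n$ [10].
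2. **Their sequel [6, §§1–2]** treats $A$ as a lifting of $\omega$ by $A|_{\Omega^\perp}$. This route needs the $*$-stability of $A|_{\Omega^\perp}$, its Poisson kernel, and an isometry between defect spaces. It ends with the same model-space argument.
3. **Dey, Gohm and Haria [7]**, extending [6, §3], classify all minimal contractive liftings through functional models.
4. **Bala, Dey, Haria and Reshmi [2]** factor the characteristic function and realize it by an observable coisometric colligation. They then use the uniqueness theorem for such realizations from [1].

To apply either of the last two routes here, one must also derive minimality from ergodicity.

**What is new** is the proof in Section 3. It quotes no theorem and never splits $H$ as $\mathbb C\Omega\oplus\Omega^\perp$. It uses no representation theory, asymptotics of $Z_A^n$, model space or realization theorem. These are replaced by the two one-line computations (5) and (6). The main implication, (iii)⇒(i), does not even need $W$ to be unitary, so it also covers the liftings of routes 3 and 4. I have not seen the sharp finite version, Corollary 3, stated elsewhere.

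The ingredients have precedents. The isometry $J$ below appears in [6, §3] and, in tensor form, in [9]. Computation (5) is the elementary half of the correspondence between commutants and fixed points in [3]. Identity (6) is a Stein equation, related to the kernel identities of realization theory [1].

## 3. Proof of Theorem 1

We use the following observation twice. It is proved by removing first letters until one word is empty.

> **Cancellation.** If $k(i\alpha,j\beta)=\delta_{ij}\,k(\alpha,\beta)$ for all letters and words, and $k$ vanishes whenever one of its arguments is empty, then $k=0$.

### Step 1. The operator $X$

We have $\langle\Omega,V_\beta\Omega\rangle=\langle\Omega,A_\beta\Omega\rangle=\omega_\beta=\langle\xi,S_\beta\xi\rangle$. By (V1), cancellation therefore applies to

$$k(\alpha,\beta)=\langle V_\alpha\Omega,V_\beta\Omega\rangle-\langle S_\alpha\xi,S_\beta\xi\rangle .$$

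The vectors $S_\alpha\xi$ are total by (V2). So $JS_\alpha\xi=V_\alpha\Omega$ defines an isometry $J:K\to\hat H$, and $JS_i=V_iJ$.

Any $W$ as in (a) must equal $J^*$. Accordingly, define $X:K\to H$ and $\theta:\mathcal D_A\to K$ by

$$X^*h=J^*h,\qquad \theta x=J^*(e_\emptyset\otimes x).$$

Thus $Xf$ and $\theta^*f$ are the components of $Jf$ in $H$ and in $e_\emptyset\otimes\mathcal D_A$. Since $J\xi=\Omega$ and $J^*J=1$,

$$X\xi=\Omega,\qquad X^*\Omega=\xi,\qquad\theta^*\xi=0. \tag{3}$$

Taking these two components of $JS_i=V_iJ$ and using (2) gives

$$XS_i=A_iX,\qquad \theta^*S_i=D_iX. \tag{4}$$

### Step 2. Ergodicity determines $XX^*$

By (4) and (V3),

$$Z_A(XX^*)=X\Big(\sum_iS_iS_i^*\Big)X^*=XX^*. \tag{5}$$

So $XX^*$ is a scalar. It fixes $\Omega$ by (3), hence $XX^*=1$. In particular $X$ is onto, and the vectors $A_\alpha\Omega=XS_\alpha\xi$ are total in $H$.

It also follows that $\|J^*h\|=\|h\|$ for $h\in H$, so $H\subset\operatorname{ran}J$. This range is closed and invariant under the $V_i$, so it equals $\hat H$ by (V2). Thus $W=J^*$ is unitary and $\theta=\theta_A$. This proves (a).

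### Step 3. The characteristic function determines $X^*X$

By (4) and (1),

$$S_i^*(X^*X+\theta\theta^*)S_j=X^*(A_i^*A_j+D_i^*D_j)X=\delta_{ij}X^*X. \tag{6}$$

Assume (iii), and put $R=X_A^*X_A-X_B^*X_B$. Subtracting the two instances of (6) gives $S_i^*RS_j=\delta_{ij}R$. Also $R=R^*$, and $R\xi=0$ by (3). Cancellation, applied to $k(\alpha,\beta)=\langle S_\alpha\xi,RS_\beta\xi\rangle$, gives $R=0$.

So $\|X_Af\|=\|X_Bf\|$ for all $f\in K$. Both operators have dense range, so there is a unitary $U$ with $UX_A=X_B$. Then

$$UA_iX_A=UX_AS_i=X_BS_i=B_iUX_A,$$

which proves (i).

### Step 4. The routine implications

Clearly (ii) implies (iii). Assume (i). The component $\eta$ of $U\Omega_A$ orthogonal to $\Omega_B$ satisfies $B_i^*\eta=\bar\omega_i\eta$. It is therefore orthogonal to every $B_\alpha\Omega_B$, so it is zero by Step 2. After multiplying $U$ by a unimodular scalar, we have $U\Omega_A=\Omega_B$.

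Now $UX_A=X_B$, since both send $S_\alpha\xi$ to $B_\alpha\Omega_B$. The direct sum of $d$ copies of $U$ restricts to a unitary $v:\mathcal D_A\to\mathcal D_B$ with $vD_i^A=D_i^BU$. By (3) and (4), $v\theta_A^*$ and $\theta_B^*$ agree on every $S_\alpha\xi$. Hence $\theta_A=\theta_Bv$. ∎

## 4. The remaining results of Dey and Gohm

Nothing below is needed for Theorem 1. This section shows that (4) also yields the computations of [5].

**The explicit formula.** Put $\ell_i=(A_i-\omega_i)\Omega$ and $Gh=(\langle\ell_i,h\rangle)_i$. The vector $Gh$ is the orthogonal projection of $(\langle\Omega,A_i^*h\rangle)_i\in\mathbb C^d$ onto

$$\mathcal D_\omega=\Big\{y:\sum_i\omega_iy_i=0\Big\}.$$

For $y\in\mathcal D_\omega$, formula (2) gives $e_\alpha\otimes y=S_\alpha\sum_iy_iS_i\xi$. Hence $X(e_\alpha\otimes y)=A_\alpha G^*y$, and taking adjoints gives the orthogonal expansion

$$X^*h=\langle\Omega,h\rangle\xi+\sum_\alpha e_\alpha\otimes GA_\alpha^*h.$$

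This is [5, Proposition 4.2].

Let $x=(x_j)\in\mathcal D_A=\ker A$. By (V3) and (4), $\theta x=\sum_jS_jX^*x_j$. Since $\sum_j\omega_j\langle\Omega,x_j\rangle=\langle\Omega,Ax\rangle=0$, we obtain

$$\theta x=e_\emptyset\otimes(\langle\Omega,x_j\rangle)_j+\sum_{j,\alpha}e_{j\alpha}\otimes GA_\alpha^*x_j. \tag{7}$$

For $x=D_ih$ we have $x_j=(\delta_{ji}-A_j^*A_i)h$. The choices $h=\Omega$ and $h\perp\Omega$ give formulas (4.2) and (4.3) of [5].

**Relation to Popescu's function.** Let $T_i=A_i|_{\Omega^\perp}$ and $\Delta=(1-TT^*)^{1/2}$. The operator $GA_\alpha^*$ kills $\Omega$ and equals $GT_\alpha^*$ on $\Omega^\perp$. So for $h\perp\Omega$, formula (7) reads

$$\theta D_ih=-e_\emptyset\otimes GT_ih+\sum_{j,\alpha}e_{j\alpha}\otimes GT_\alpha^*(\delta_{ji}-T_j^*T_i)h.$$

With $\Delta$ in place of $G$, the right side is Popescu's characteristic function $\theta_T$ [12], evaluated at $D_i^Th$.

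For $h\perp\Omega$ we also have $\|h\|^2=\|A^*h\|^2=\|Gh\|^2+\|T^*h\|^2$. Thus $\gamma:\Delta h\mapsto Gh$ is an isometry, and

$$\theta D_ih=(1\otimes\gamma)\,\theta_TD_i^Th.$$

This is the extension property of [5, Theorem 5.2].

**Completely positive maps.** Two minimal Kraus tuples of the same normal completely positive map differ by a unitary scalar matrix [8, A.2]. Let $A$ and $B$ be minimal Kraus tuples, with $A$ an $\omega$-tuple. Then $Z_A$ and $Z_B$ are conjugate exactly when $A$ is unitarily equivalent to $Bu=(\sum_iu_{ij}B_i)_j$ for some unitary matrix $u$.

By Theorem 1, this holds exactly when some $Bu$ is an $\omega$-tuple with $\theta_{Bu}$ equivalent to $\theta_A$ in the sense of (ii). This is [5, Corollary 6.3], with the choice of basis made explicit.

## 5. Two by-products

### Minimal contractive liftings

Let $C$ be any row contraction on $H_0$. In this subsection, $S$ denotes its tuple (2), acting on $K$. A *minimal contractive lifting* of $C$ is a row contraction $A$ on $H\supset H_0$ such that $A_i^*|_{H_0}=C_i^*$ and the vectors $A_\alpha h$, $h\in H_0$, are total.

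For $h,h'\in H_0$ we have $\langle h,V_\beta h'\rangle=\langle h,C_\beta h'\rangle=\langle h,S_\beta h'\rangle$. Cancellation therefore gives an isometry $J:S_\alpha h\mapsto V_\alpha h$. The characteristic function of the lifting, as defined in [6, 7], has symbol $\theta_Ax=J^*(e_\emptyset\otimes x)$.

**Corollary 2** ([6, 7]; see also [2]). *For minimal contractive liftings $A,B$ of $C$, conditions (i), (ii) and (iii) are equivalent, where $U$ in (i) is required to fix $H_0$ pointwise.*

*Proof.* Define $X$ as before. Identities (4) and (6) are unchanged. In place of (3), the operators $X$ and $X^*$ fix $H_0$ pointwise, and $\theta^*$ vanishes on $H_0$. Minimality says that $X$ has dense range. Step 3 and the second paragraph of Step 4 now apply, with the vectors $S_\alpha h$, $h\in H_0$, in place of $S_\alpha\xi$. ∎

### Finitely many coefficients suffice

Return to $\omega$-tuples, and write $\theta x=\sum_\alpha e_\alpha\otimes\theta^{(\alpha)}x$. The next result is analogous to Schur's theorem that a Blaschke product of degree $m$ is determined among Schur functions by its first $m+1$ Taylor coefficients.

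**Corollary 3.** *Let $A,B$ be $\omega$-tuples with $\dim H_A=n<\infty$. Suppose there is a unitary $v$ with $\theta_A^{(\alpha)}=\theta_B^{(\alpha)}v$ for all $|\alpha|<n$. Then $A$ and $B$ are unitarily equivalent. For every $n\ge2$, the condition for $|\alpha|<n-1$ does not suffice in general.*

*Proof.* By (2), the closed span $K_m$ of $\{S_\alpha\xi:|\alpha|\le m\}$ is

$$K_m=\mathbb C\xi\oplus\bigoplus_{|\alpha|<m}e_\alpha\otimes\mathcal D_\omega.$$

So the hypothesis says that $v\theta_A^*=\theta_B^*$ on $K_n$. In matrix entries, (6) reads

$$\langle A_{i\alpha}\Omega,A_{j\beta}\Omega\rangle+\langle\theta^*S_{i\alpha}\xi,\theta^*S_{j\beta}\xi\rangle=\delta_{ij}\langle A_\alpha\Omega,A_\beta\Omega\rangle. \tag{8}$$

Starting from $\langle\Omega,A_\beta\Omega\rangle=\omega_\beta$, induction shows that $U:A_\alpha\Omega_A\mapsto B_\alpha\Omega_B$, for $|\alpha|\le n$, preserves inner products.

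Since $\Omega_A$ is cyclic, the spaces $\operatorname{span}\{A_\alpha\Omega_A:|\alpha|\le m\}$ increase strictly until they fill $H_A$. They do so by $m=n-1$. Hence $U$ is an isometry on $H_A$ with $UA_i=B_iU$. Its range is closed, is $B$-invariant and contains $\Omega_B$, so $U$ is onto.

For sharpness, take $d=2$ and $\omega=(1,0)$. Let $f_0=\Omega,f_1,\dots,f_{n-1}$ be an orthonormal basis. Let $A_1$ be the projection onto $\mathbb Cf_0$, and set

$$A_2f_k=f_{k+1}\quad(k<n-2),\qquad A_2f_{n-2}=\tfrac1{\sqrt2}f_{n-1},\qquad A_2f_{n-1}=\pm\tfrac1{\sqrt2}f_{n-1}.$$

Then $A_2A_2^*=1-A_1$ and $A_2^m\to0$. If $Z_A(Y)=Y$, subtract a scalar so that $\langle f_0,Yf_0\rangle=0$. Then $Y=A_2^mYA_2^{*m}\to0$. So both signs give $\omega$-tuples, and they are inequivalent because the traces of $A_2$ differ.

The vectors $A_\alpha\Omega$ with $|\alpha|\le n-1$ do not depend on the sign. By (8), $\theta_+^*f\mapsto\theta_-^*f$ is therefore isometric for $f\in K_{n-1}$. Both defect spaces have dimension $n$, so this map extends to a unitary $v$. Thus $\theta_+^{(\alpha)}=\theta_-^{(\alpha)}v$ for all $|\alpha|<n-1$. ∎
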